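# Effective uniqueness for $a^x+b^y=c^z$, and the Scott–Styer conjecture for almost all $c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a,b,c>1$ be pairwise coprime integers. We prove that $a^x+b^y=c^z$ has at most one solution in positive integers whenever $\max\{a,b,c\}\ge\exp((60P^2)^{60})$, where $P$ is the greatest prime factor of $c$. We also prove that, for all $c$ outside a set of density zero, there is at most one solution for every choice of $a$ and $b$.

## 1. Introduction

Throughout, $a,b,c>1$ are pairwise coprime integers, and $N(a,b,c)$ is the number of solutions of
$$a^x+b^y=c^z \tag{1}$$
in positive integers $x,y,z$. We write $v_p$ for the $p$-adic valuation.

### Known results

Hu and Le proved that $N\le3$ if $\max\{a,b,c\}>5\cdot10^{27}$ [HL1], and later that $N\le 2$ if $\max\{a,b,c\}>10^{62}$ [HL2]. Scott and Styer [SS] proved $N\le2$ for odd $c$. Miyazaki and Pink [MP1] proved $N\le2$ in all cases except $N(3,5,2)=N(5,3,2)=3$.

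The remaining problem is uniqueness. Scott and Styer [SS] conjecture that, for bases that are not perfect powers and up to interchanging $a$ and $b$, one has $N\le1$ apart from twelve listed triples and the family $(2,2^r-1,2^r+1)$. The best results for a given $c$ are the following.

* Le and Miyazaki [LM] proved that for each fixed $c$ only finitely many pairs $(a,b)$ have $N\ge2$. Their proof uses Ridout's theorem and the Subspace Theorem, and is **ineffective**.
* Effective finiteness is known when $\max\{2^{v_2(c)},3^{v_3(c)}\}>\sqrt c$ or $c$ is a Fermat prime (Miyazaki and Pink [MP2]). In 2026 Miyazaki, Scott and Styer [MSS] added the primes $c=3\cdot2^r+1$.
* The conjecture is completely proved for certain special $c$, including $2,3,5,6,7,13,17,97,257,65537$; see [MP2, MP3, MSS].

Effective finiteness for general $c$ is posed in [MP3, Problem 2, Step 2] and discussed in [LM, §§5–7].

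### New results

For a prime $p\mid c$ put
$$\rho_p=\frac{\log c}{v_p(c)\log p}\ge1 .$$

**Theorem 1.** *If $N(a,b,c)\ge2$, then for every prime $p\mid c$, every solution of (1) satisfies*
$$\log (c^z)<(60\,p\,\rho_p)^{60}.$$

**Corollary.** *We have $N(a,b,c)\le1$ in each of the following cases.*

1. $\max\{a,b\}\ge\exp((60c)^{60})$.
2. $\max\{a,b,c\}\ge\exp((60P^2)^{60})$, *where $P$ is the greatest prime factor of $c$.*
3. *$c$ is even and* $\max\{a,b\}\ge\exp((174\log c)^{60})$.
4. *For some prime $p$ and some $\varepsilon>0$, we have $p^{v_p(c)}\ge c^{\varepsilon}$ and $\log c\ge(60p/\varepsilon)^{60}$.*

*Proof.* Every solution has $\max\{a,b,c\}\le c^z$. For part 1, $p/\log p\le c/\log c$ whenever $p\mid c$, so $p\rho_p\le c$. For part 2, $\sum_{p\mid c}1/\rho_p=1$, so some $\rho_p\le P$. For parts 3 and 4, use $\rho_2\le\log c/\log2$ and $\rho_p\le1/\varepsilon$. ∎

Part 1 makes the Le–Miyazaki theorem effective for every $c$. Part 2 gives finiteness of the whole set of exceptional triples when $c$ ranges over all integers composed of given primes.

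The main step is the following bound, which is uniform in all three bases.

**Theorem 2.** *If $(x,y,z)$ and $(X,Y,Z)$ are distinct solutions of (1) and $n=\max\{x,y,X,Y\}$, then*
$$\log\max\{c^z,c^Z\}<(2n)^{30}.$$

Since the bound in Theorem 1 is polynomial in $p$ and $\log c$, we can deduce the conjecture for almost all $c$.

**Theorem 3.** *The number of $c\le T$ for which there exist $a,b$ with $N(a,b,c)\ge2$ is $O(T/\log T)$. The number of even such $c$ is $O(T^{1/2}(\log T)^{1201})$.*

To my knowledge, the conjecture was previously known only for a set of $c$ of density zero.

These results also apply to Bennett's conjecture [Be] on Pillai's equation. If $a,b,k>1$, $\gcd(a,b)=1$, and $a^x-b^y=k$ has two solutions, then $N(k,b,a)\ge2$. Hence $b,k<\exp((60a)^{60})$, and $a$ lies in a set of density zero.

We do not prove the full Scott–Styer conjecture, and we have not optimized the constants.

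### Method and credit

In §3 an auxiliary polynomial places $(a,b)$ on a curve $(A^X+B^Y)^s=\kappa(A^x+B^y)^r$ of controlled degree and height. This is a two-dimensional Runge-type argument in which all primes dividing $c$ act as a single place. It is in the spirit of Levin [Lev] and of the Padé arguments in [BBM].

In §4 we show that the relevant component of this curve passes through the origin. Coprime integer points on such a component are bounded, by a theorem of Skolem made quantitative by Walsh [W]. We include a short proof of the version we need.

The congruence in Lemma 1 comes from the work of Hu and Le. Section 6 is a uniform version of the $p$-adic idea of Miyazaki and Pink [MP2, MP3]. The degree-raising device in §7 is adapted from Schinzel and Zannier [SZ].

## 2. Tools and notation

For a polynomial $G$, let $\|G\|$ be the sum of the absolute values of its coefficients. We use the following known results.

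**Siegel's lemma** [BG, §2.9]. A system of $J$ homogeneous linear equations in $I>J$ unknowns, with integer coefficients of absolute value at most $H\ge1$, has a nonzero integer solution with entries of absolute value at most $(IH)^{J/(I-J)}$.

**Mahler's inequality** [BG, §1.6]. If $G$ divides $H\ne0$ in $\mathbb Z[A,B]$ and $\deg H\le d$, then $\|G\|\le4^d\|H\|$.

**Zsigmondy's theorem.** If $u,v>1$ are coprime and $r>s\ge1$, then some prime divides $u^r+v^r$ but not $u^s+v^s$.

**Lifting the exponent.** If $\gamma\in\mathbb Q$ and $v_p(\gamma-1)\ge1$ (at least $2$ if $p=2$), then $v_p(\gamma^k-1)=v_p(\gamma-1)+v_p(k)$ for $k\ge1$.

**Bugeaud's theorem** (a special case of [Bu, Theorem 2], as stated in [MP3, §2]). Let $M\ge3$ be a power of a prime $p$. Let $\alpha_1,\alpha_2$ be multiplicatively independent integers with $\alpha_j^{p-1}\equiv1\pmod M$, and let $H_j\ge\max\{\log|\alpha_j|,\log M\}$. Let $b_1,b_2$ be positive integers, not both divisible by $p$. If $M^\nu$ divides $\alpha_1^{b_1}-\alpha_2^{b_2}$, then
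$$\nu\le\frac{53.6\,(p-1)H_1H_2}{(\log M)^4}\max\Big\{\log\Big(\frac{b_1}{H_2}+\frac{b_2}{H_1}\Big)+\log\log M+0.64,\ 4\log M\Big\}^2 .$$

**Integer points on curves** [CCDN, Theorem 3]. An integral curve of degree $\delta$ in $\mathbb A^4_{\mathbb Q}$ has $O(\delta^3H^{1/\delta}(\log H+\delta))$ integer points in $[-H,H]^4$ for $H\ge1$. The implied constant is absolute.

In §§2, 3, 5 and 6 we fix two distinct solutions and write
$$a^x+b^y=c^z=q,\qquad a^X+b^Y=c^Z=Q. \tag{2}$$
Put
$$n=\max\{x,y,X,Y\}\ge2,\quad \Delta=Xy-xY,\quad \mu=\min\{a,b\},\quad L=\log\max\{q,Q\},$$
$$R=26n^6,\qquad d=nR=26n^7,\qquad h=82n^8 .$$

**Lemma 1.** *We have $\Delta\ne0$. Both $a^{|\Delta|}$ and $b^{|\Delta|}$ are congruent to $\pm1$ modulo $\min\{q,Q\}$. Moreover*
$$n\log\mu\le L\le n^3\log\mu. \tag{3}$$

*Proof.* If $\Delta=0$, then $(x,y)$ and $(X,Y)$ are different multiples of one integer vector $(x_0,y_0)$. Zsigmondy's theorem for $a^{x_0},b^{y_0}$ then contradicts the fact that $q$ and $Q$ have the same prime factors.

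Modulo $q_0=\min\{q,Q\}$ we have $a^{Xy}\equiv\pm b^{yY}\equiv\pm a^{xY}$. This gives the congruence for $a$, and $b$ is symmetric. Consequently $q_0\le\mu^{|\Delta|}+1\le\mu^{n^2}$. Finally, $\mu^n\le e^L\le(a+b)^n\le q_0^n$. ∎

## 3. An approximate multiplicative relation

**Proposition 2.** *If $\mu>e^h$, there are coprime integers $r,s$ with $1\le r,s\le R$ such that $\kappa=Q^s/q^r$ satisfies $e^{-h}\le\kappa\le e^h$.*

*Proof.* By symmetry assume $\Delta>0$. Put $\epsilon=1/(2n^2)$ and $M=13n^2L$. Since $n\ge2$,
$$\frac{Xy}{\Delta}\ge\frac{n^2}{n^2-1}\ge(1+\epsilon)^2,\qquad (M+3L)^2\le(1+\epsilon)M^2. \tag{4}$$

*Choice of monomials.* Comparison with the area of a triangle shows that at least $M^2/(2\log a\log b)$ pairs $(i,j)\in\mathbb Z_{\ge0}^2$ satisfy $a^ib^j\le e^M$. The lattice generated by $(x,-y)$ and $(X,-Y)$ has index $\Delta$ in $\mathbb Z^2$. Choose a coset containing the largest number $I$ of these pairs. Since $\log q>y\log b$ and $\log Q>X\log a$, (4) gives
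$$I\ge\frac{M^2}{2\Delta\log a\log b}>(1+\epsilon)^2\frac{M^2}{2\log q\log Q}. \tag{5}$$

Write the chosen pairs as
$$(i,j)=(i_0,j_0)+k(x,-y)+l(X,-Y).$$
By (3), $0\le i,j\le13n^5$. By Cramer's rule, any two values of $k$ differ by at most $2n\cdot13n^5=R$, and the same holds for $l$. We may therefore choose $(i_0,j_0)\in\mathbb Z^2$ so that the pairs $(k,l)$ form a subset $E$ of $\{0,\dots,R\}^2$.

Put $u=a^x/b^y$ and $v=a^X/b^Y$. Then
$$a^ib^j=a^{i_0}b^{j_0}u^kv^l,\qquad 1+u=q/b^y,\qquad 1+v=Q/b^Y .$$

*The auxiliary polynomial.* We seek a nonzero integer polynomial
$$\mathcal P(U,V)=\sum_{(k,l)\in E}w_{kl}U^kV^l=\sum_{0\le\alpha,\beta\le R}t_{\alpha\beta}(1+U)^\alpha(1+V)^\beta$$
such that
$$t_{\alpha\beta}=0\quad\text{whenever}\quad q^\alpha Q^\beta<e^{M+L}. \tag{6}$$
Attach the square $[\alpha,\alpha+1)\times[\beta,\beta+1)$ to each pair in (6) and compare areas. By (4), the number $J$ of conditions satisfies
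$$J\le\frac{(M+3L)^2}{2\log q\log Q}\le(1+\epsilon)\frac{M^2}{2\log q\log Q}.$$
So (5) gives $I>(1+\epsilon)J$, that is, $J/(I-J)<2n^2$.

Each $t_{\alpha\beta}$ is a linear form in the $w_{kl}$ with coefficients $\pm\binom k\alpha\binom l\beta$, of absolute value at most $4^R$. Since $R\ge1664$, we have $4^RI\le4^R(R+1)^2\le e^{1.4R}$. Siegel's lemma gives a nonzero $\mathcal P$ satisfying (6) with
$$\max\Big\{\sum|w_{kl}|,\ \max|t_{\alpha\beta}|\Big\}\le e^{1.4R(2n^2+1)}\le e^h .$$

*Vanishing.* The number $F=a^{i_0}b^{j_0}\mathcal P(u,v)=\sum w_{kl}a^ib^j$ is an integer, and $|F|\le e^{M+h}<e^{M+L}$. Also
$$F=a^{i_0}b^{j_0}\sum t_{\alpha\beta}\,q^\alpha Q^\beta\,b^{-\alpha y-\beta Y}. \tag{7}$$
In each nonzero term, $q^\alpha Q^\beta$ is a power of $c$ that is at least $e^{M+L}$. Since $\gcd(ab,c)=1$, the smallest of these powers divides $F$. Hence $F=0$.

*Conclusion.* The sum in (7) therefore has at least two nonzero terms. Order its nonzero terms by nondecreasing $q^\alpha Q^\beta$, and let $(\alpha,\beta)$ and $(\alpha',\beta')$ index the first two. The integer
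$$\theta=q^{\alpha'-\alpha}Q^{\beta'-\beta}$$
is a power of $c$. Dividing the sum by $q^\alpha Q^\beta$ and reducing modulo $\theta$ shows that $\theta\mid t_{\alpha\beta}$. Thus $1\le\theta\le e^h$.

Since $q,Q>e^h$, the numbers $\alpha'-\alpha$ and $\beta'-\beta$ are nonzero and of opposite signs. Let $\gamma$ be their greatest common divisor, and take $r=|\alpha'-\alpha|/\gamma$ and $s=|\beta'-\beta|/\gamma$. Then $\kappa=\theta^{\pm1/\gamma}$. ∎

## 4. Two lemmas on plane curves

Let $x,y,X,Y,r,s$ be positive integers with
$$\gcd(r,s)=1,\qquad sX>rx,\qquad ry>sY. \tag{8}$$
These inequalities imply $\Delta=Xy-xY>0$. For real $\kappa>0$ put
$$f=A^x+B^y,\qquad g=A^X+B^Y,\qquad H=g^s-\kappa f^r .$$
The numbers $\lambda_1=rx/(sX)$ and $\lambda_2=sY/(ry)$ lie in $(0,1)$. The linear system
$$sX\tau=rx\sigma,\qquad sY(1-\tau)=ry(1-\sigma) \tag{9}$$
has the unique solution $\sigma=(1-\lambda_2)/(1-\lambda_1\lambda_2)$, $\tau=\lambda_1\sigma$. It satisfies $0<\sigma,\tau<1$ and
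$$\sigma\ge1-\lambda_2\ge\frac1{ry},\qquad 1-\tau\ge1-\lambda_1\ge\frac1{sX}. \tag{10}$$

**Lemma 3.** *Assume (8). Let $a,b$ be positive reals with*
$$H(a,b)=0,\qquad a^x<\sigma f(a,b),\qquad b^Y<(1-\tau)g(a,b). \tag{11}$$
*If $G\in\mathbb C[A,B]$ divides $H$ and $G(a,b)=0$, then $G(0,0)=0$.*

*Proof.* Write $H=GG_1$ and suppose $G(0,0)\ne0$. Then $G_1(0,0)=0$, so both factors are nonconstant.

*Step 1: the factors have a common zero.* Substitute $A=S^{ry}$ and $B=T^{sX}$. By (8), the highest homogeneous part of $H$ becomes $S^{rsXy}-\kappa T^{rsXy}$, which is squarefree. So the two projective curves defined by the substituted factors do not meet at infinity. By Bézout's theorem they meet in the affine plane.

Hence $G$ and $G_1$ have a common zero $(a_0,b_0)\in\mathbb C^2$. It is not the origin, and both partial derivatives of $H$ vanish there.

*Step 2: location of this zero.* The nonzero roots of $H(A,0)=A^{sX}-\kappa A^{rx}$ and of $H(0,B)=B^{sY}-\kappa B^{ry}$ are simple. Hence $a_0b_0\ne0$.

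If one of $f,g$ vanishes at $(a_0,b_0)$, then both do, and at that point
$$AB\,\frac{\partial(f,g)}{\partial(A,B)}=xYa_0^xb_0^Y-Xy\,a_0^Xb_0^y=\Delta\,a_0^{x+X}\ne0 .$$
The completed local ring of the plane at this point is then $\mathbb C[[f,g]]$. In this ring $g^s-\kappa f^r$ is irreducible, since $\gcd(r,s)=1$. This contradicts $H=GG_1$, because both factors are nonunits.

Thus $fg\ne0$ at $(a_0,b_0)$. At any point with $H=0$ and $fg\ne0$,
$$A\frac{\partial H}{\partial A}=g^s\Big(sX\frac{A^X}g-rx\frac{A^x}f\Big),\qquad B\frac{\partial H}{\partial B}=g^s\Big(sY\frac{B^Y}g-ry\frac{B^y}f\Big). \tag{12}$$
By the uniqueness in (9), at $(a_0,b_0)$ we have
$$\frac{A^x}f=\sigma,\quad\frac{B^y}f=1-\sigma,\quad\frac{A^X}g=\tau,\quad\frac{B^Y}g=1-\tau. \tag{13}$$
These four ratios are positive, so $f(|a_0|,|b_0|)=|f(a_0,b_0)|$, and likewise for $g$. Therefore the positive real point $(|a_0|,|b_0|)$ also satisfies $H=0$ and (13).

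*Step 3: an analytic arc to the origin.* On the positive quadrant use the coordinates $\xi=\log(A^x/B^y)$ and $\eta=\log(B^Y/A^X)$. The inverse map is given by
$$\Delta\log A=-(Y\xi+y\eta),\qquad\Delta\log B=-(X\xi+x\eta). \tag{14}$$
Put
$$\phi(\xi)=r\big(\log(1+e^\xi)-\sigma\xi\big),\qquad\psi(\eta)=s\big(\log(1+e^\eta)-(1-\tau)\eta\big).$$
Then
$$r\log f=\phi(\xi)+rx\sigma\log A+ry(1-\sigma)\log B,$$
$$s\log g=\psi(\eta)+sX\tau\log A+sY(1-\tau)\log B.$$
By (9), the equation $H=0$ becomes $\psi(\eta)-\phi(\xi)=\log\kappa$.

Both $\phi$ and $\psi$ have positive second derivative and tend to $+\infty$ at both ends of $\mathbb R$. Their minima occur at the points $\xi_0$ and $\eta_0$ where $A^x/f=\sigma$ and $B^Y/g=1-\tau$, respectively. By Step 2, $(\xi_0,\eta_0)$ lies on the curve. Its equation is therefore
$$\psi(\eta)-\psi(\eta_0)=\phi(\xi)-\phi(\xi_0).$$

The function
$$\Phi(\xi)=\operatorname{sgn}(\xi-\xi_0)\sqrt{\phi(\xi)-\phi(\xi_0)}$$
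is an increasing real-analytic diffeomorphism of $\mathbb R$. Define $\Psi$ from $\psi$ in the same way. Then $t\mapsto(\Phi^{-1}(t),\Psi^{-1}(t))$, $t\in\mathbb R$, is a real-analytic arc on $H=0$. By (11), the point $(a,b)$ has $\xi<\xi_0$ and $\eta<\eta_0$, so it lies on this arc.

By (9), (11) and (12), the gradient of $H$ is nonzero at $(a,b)$. Hence $G_1(a,b)\ne0$. So $G$ vanishes on the arc near $(a,b)$, and by analyticity on the whole arc. As $t\to+\infty$, both $\xi$ and $\eta$ tend to $+\infty$, and (14) gives $(A,B)\to(0,0)$. Thus $G(0,0)=0$, a contradiction. ∎

**Lemma 4** (a quantitative form of Skolem's theorem). *Let $d\ge2$ be an integer. Let $G\in\mathbb Z[A,B]$ be irreducible over $\mathbb Q$, of degree at most $d$, with $G(0,0)=0$. If $a,b$ are coprime positive integers and $G(a,b)=0$, then*
$$\log\max\{a,b\}\le2d^3\log(d^4\|G\|).$$

*Proof.* Assume $a\ge b$ and put $D=d^2$. Consider $K=\sum k_{ij}A^iB^j$, summed over
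$$0\le i,j<D,\qquad D-1\le i+j\le2D-1-d.$$
There are $I=D(D+1)/2-d(d-1)/2\le D^2$ coefficients.

Since $G(0,0)=0$, every monomial of $KG$ has degree between $D$ and $2D-1$. Require that $KG$ contain no monomial $A^iB^j$ with $i,j<D$. This imposes $J=D(D-1)/2$ linear conditions, and $I-J\ge D/2$. Siegel's lemma gives a nonzero integer polynomial $K$ with
$$KG=A^DF_1+B^DF_2,\qquad\deg F_i\le D-1,\qquad\|F_i\|\le W:=(D^2\|G\|)^D,$$
where $F_1,F_2\in\mathbb Z[A,B]$.

Since $G(a,b)=0$, the polynomial $G$ is not a scalar multiple of $A$. If $G$ divided $F_2$, it would therefore also divide $F_1$, and $K$ would lie in the ideal $(A^D,B^D)$. The choice of monomials excludes this. So $G\nmid F_2$.

Evaluating at $(a,b)$ and using coprimality gives $a^D\mid F_2(a,b)$. Also $|F_2(a,b)|\le Wa^{D-1}$. Hence either $a\le W$ or $F_2(a,b)=0$.

In the second case, note that $G$ involves $B$, since otherwise it would be a scalar multiple of $A$. So $a$ is a root of the nonzero polynomial $\operatorname{Res}_B(G,F_2)\in\mathbb Z[A]$. By the Sylvester determinant, this polynomial has norm at most $\|G\|^DW^d$, and $a$ divides its lowest nonzero coefficient.

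In both cases $\log a\le d^2\log\|G\|+d^3\log(d^4\|G\|)$, which proves the lemma. ∎

## 5. Proof of Theorem 2

If $\mu\le e^hd^R$, then (3) and $\log d\le3n^2$ give $L\le160n^{11}$, which suffices. So assume
$$\mu>e^hd^R. \tag{15}$$
Take $r,s,\kappa$ from Proposition 2, and put $e_1=sX-rx$ and $e_2=sY-ry$. They are not both zero, because $\Delta\ne0$.

Interchanging $a$ and $b$ interchanges $e_1$ and $e_2$. Interchanging the two solutions replaces $(r,s,\kappa)$ by $(s,r,1/\kappa)$ and changes both signs. So it is enough to treat three cases.

**Case 1: $e_1>0$ and $e_2>0$.** Then
$$\kappa q^r=Q^s\ge a^{sX}+b^{sY}\ge\mu(a^{rx}+b^{ry})\ge\mu(q/2)^r .$$
Thus $\mu\le2^Re^h$, contrary to (15).

**Case 2: $e_1=0$.** Then $Q^s\equiv q^r\pmod b$, so $b$ divides $c^{|sZ-rz|}-1$. Since $c^{|sZ-rz|}\le e^h<b$, this forces $\kappa=1$. Hence
$$(a^X+b^Y)^s=(a^x+b^y)^r .$$
If $y<Y$, reduction modulo $b^{y+1}$ gives $b\mid r$. If $y>Y$, we get $b\mid s$ in the same way. Both contradict (15).

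If $y=Y$, then $r\ne s$ because $e_2\ne0$, and we may assume $r>s$. Then
$$Q=q^{r/s}>a^{rx/s}+b^{ry/s}>a^X+b^Y=Q,$$
which is absurd.

**Case 3: $e_1>0>e_2$.** Now (8) holds and $H(a,b)=0$. By (10), $\sigma$ and $1-\tau$ are at least $1/d$. We check the inequalities in (11).

If $a^x\ge\sigma q$, then $a^{sX}\le Q^s=\kappa q^r\le\kappa d^ra^{rx}$, so $a\le e^hd^R$. If $b^Y\ge(1-\tau)Q$, then $b^{ry}\le q^r=\kappa^{-1}Q^s\le\kappa^{-1}d^sb^{sY}$, so $b\le e^hd^R$. Both contradict (15), so (11) holds.

One of $\kappa$ and $1/\kappa$ is an integer at most $e^h$. Clearing the denominator of $H$ therefore gives an integer polynomial of degree at most $d$ and norm at most $2^{R+1}e^h$. Let $G\in\mathbb Z[A,B]$ be an irreducible factor of it that vanishes at $(a,b)$. By Lemma 3, $G(0,0)=0$. By Mahler's inequality,
$$\log(d^4\|G\|)\le4\log d+d\log4+(R+1)\log2+h\le106n^8 .$$
Lemma 4 gives $\log\max\{a,b\}\le2\cdot26^3\cdot106\,n^{29}$. Hence
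$$L\le\log2+n\log\max\{a,b\}<4\cdot10^6n^{30}<(2n)^{30}. \qquad ∎$$

## 6. Proof of Theorem 1

Take any two distinct solutions, labelled so that $q\le Q$. Put $\rho=\rho_p$, $t=p\rho$ and $\ell=\log q$. We must show that $L=\log Q<(60t)^{60}$.

If $p$ is odd, let $\alpha_1=a$ and $\alpha_2=b$. If $p=2$, let $\alpha_1=\pm a$ and $\alpha_2=\pm b$, with signs chosen so that $\alpha_1\equiv\alpha_2\equiv1\pmod4$. These numbers are multiplicatively independent.

Let $p^k$ be the exact power of $p$ dividing $\gcd(2X,2Y)$. Put $b_1=2X/p^k$, $b_2=2Y/p^k$ and $\gamma=\alpha_1^{b_1}/\alpha_2^{b_2}$. Then
$$\gamma^{p^k}=a^{2X}/b^{2Y}\equiv1\pmod Q.$$
By Fermat's little theorem $\gamma\equiv1\pmod p$, and if $p=2$ then $\gamma\equiv1\pmod4$. Lifting the exponent gives $v_p(Q)\le v_p(\gamma-1)+k$.

We have $v_p(Q)\log p=L/\rho$, $p^k\le2n$ and $b_1+b_2\le4n$. If $\nu$ is the largest integer with $M^\nu\mid\alpha_1^{b_1}-\alpha_2^{b_2}$, then $v_p(\gamma-1)\log p\le(\nu+1)\log M$. So for any admissible $M,H_1,H_2$, Bugeaud's theorem gives
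$$\frac L\rho\le\log(2nM)+\frac{53.6\,(p-1)H_1H_2}{(\log M)^3}\max\{\log(8n),\,4\log M\}^2. \tag{16}$$

**Case A: $q^{1/\rho}\ge4n^4$.** Put $M=p^{v_p(q)-v_p(2\Delta)}$. Since $p^{v_p(q)}=q^{1/\rho}$ and $|2\Delta|\le2n^2$,
$$q\ge M\ge q^{1/(2\rho)}\ge2n^2 .$$
By Lemma 1, $\alpha_j^{2|\Delta|}\equiv1\pmod q$. Lifting the exponent for $\alpha_j^{p-1}$ gives $\alpha_j^{p-1}\equiv1\pmod M$. In particular $M\le\mu^{p-1}+1\le\mu^p$.

We may therefore take $H_j=p\log\mu$ for the index with $|\alpha_j|=\mu$, and $H_j=\ell$ for the other index. The maximum in (16) is $4\log M$, and $\ell/\log M\le2\rho$. Hence
$$\frac L\rho\le2p\log\mu+1715.2\,(p-1)p\rho\log\mu\le1716\,p^2\rho\log\mu .$$
By (3), $n\le1716t^2$. Theorem 2 now gives $L<(3432t^2)^{30}<(60t)^{60}$.

**Case B: $q^{1/\rho}<4n^4$.** Then $\ell<6\rho\log n\le3t\log n$. Take $M=p$ if $p$ is odd, and $M=4$ if $p=2$. Since $M\le q$, we may take $H_1=H_2=\ell$. The maximum in (16) is at most $6\log M\log n$, and $\log M>1$. Therefore
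$$L\le1930\,t\,\ell^2(\log n)^2\le17370\,t^3(\log n)^4 .$$
Now $(\log n)^4\le(8/e)^4\sqrt n$, and $n\le L/\log2$ by (3). So $(\log n)^4\le92\sqrt L$, and
$$L<3\cdot10^{12}\,t^6<(60t)^{60}. \qquad ∎$$

## 7. Proof of Theorem 3

**Lemma 5.** *Fix positive integers $x,y,z,X,Y,Z\le m$ with $\Delta=Xy-xY\ne0$, and let $T\ge2$. The number of triples of pairwise coprime integers $a,b,c>1$ that satisfy (2) and $c\le T$ is $O(m^{14}T^{1/2}\log T)$, with an absolute implied constant.*

*Proof.* Assume $\Delta>0$, and consider the ring
$$\mathcal R=\mathbb Z[A,B,C]/(A^x+B^y-C^z,\ A^X+B^Y-C^Z).$$
Give $A,B,C$ the weights $y+Y$, $x+X$ and $0$. The substitutions $A^X\mapsto C^Z-B^Y$ and $B^y\mapsto C^z-A^x$ strictly lower the weight. So $\mathcal R$ is spanned over $\mathbb Z[C]$ by the monomials $A^iB^j$ with $i<X$ and $j<y$. In particular, $A$ and $B$ are integral over $\mathbb Z[C]$.

The subvariety of $\mathbb A^3_{\mathbb Q}$ defined by the two equations is thus finite over the $C$-line, and each of its components has dimension at least one. Hence each $\mathbb Q$-irreducible component is a curve on which $C$ is nonconstant. By Bézout's inequality, the degrees of the components sum to at most $m^2$.

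Let $\Gamma$ be a component containing one of our triples $(a,b,c)$. We claim that
$$[\mathbb Q(\Gamma):\mathbb Q(C)]\ge2. \tag{17}$$
Otherwise, since $\mathbb Z[C]$ is integrally closed, we have $A=\alpha(C)$ and $B=\beta(C)$ on $\Gamma$ with $\alpha,\beta\in\mathbb Z[C]$. As $a=\alpha(c)$ and $b=\beta(c)$ are coprime to $c$, both constant terms are nonzero.

Put $k=\min\{z,Z\}$. Then $\alpha$ and $\beta$ are units of $\mathbb Q[C]/(C^k)$, and the elimination in Lemma 1 gives $\alpha^\Delta=\pm1$ in this ring. Its only roots of unity are $\pm1$. Hence $\alpha\in\pm1+C^k\mathbb Z[C]$, and so $a\equiv\pm1\pmod{c^k}$. This is impossible, since (2) gives $2\le a\le c^k-2$. This proves (17).

Embed $\Gamma$ in $\mathbb A^4$ by $(A,B,C)\mapsto(A,B,C,C^m)$. The image is an integral curve of degree $\delta\le m^3$. By (17), a general hyperplane on which the last coordinate is constant meets it in at least $2m$ complex points. So $\delta\ge2m$.

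Our triples give integer points of this curve in $[-T^m,T^m]^4$. By [CCDN], their number is
$$O\big(\delta^3T^{m/\delta}(m\log T+\delta)\big)=O(m^{12}T^{1/2}\log T).$$
Summing over at most $m^2$ components proves the lemma. ∎

Call $c$ *exceptional* if $N(a,b,c)\ge2$ for some $a,b$. Let $w\ge2$, and suppose that $c\le T$ is exceptional and has a prime factor $p\le w$. Since $\rho_p\le\log T/\log2$, Theorem 1 shows that all six exponents in (2) are at most an integer
$$m=O\big((w\log T)^{60}\big).$$
By Lemma 1, $\Delta\ne0$. Summing Lemma 5 over at most $m^6$ tuples of exponents, we find that the number of such $c$ is
$$O\big(w^{1200}\,T^{1/2}(\log T)^{1201}\big). \tag{18}$$
Taking $w=2$ proves the assertion about even $c$.

For the general assertion, let $T$ be large and take $w=T^{1/4000}$. Then (18) is $O(T^{4/5}(\log T)^{1201})$. By the standard upper bound sieve of Brun or Selberg, the number of integers up to $T$ with no prime factor at most $w$ is $O(T/\log w)=O(T/\log T)$. Adding the two bounds proves Theorem 3. ∎
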